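\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mmf}{\mathrm{mmf}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title[Sparse determinantal families]
{Sparse determinantal families in the cohomology of the $\C$-motivic Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We estimate the smallest stem in which an $h_1$-local class occurs in the cohomology of the $\C$-motivic Steenrod algebra. The answer is governed by conjugation in the classical dual Steenrod algebra. We obtain an infinite list of sparse families, beginning with the known family $e_0g^{2^n-1}$. We also prove that the members of this first family $\tau$-localize to the classical products with the same names.
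\end{abstract}

\maketitle

\section{Introduction}

This article concerns the $h_1$-periodic part of the cohomology $H^{***}\cA$ of the $\C$-motivic Steenrod algebra. Guillou and Isaksen \cite{GI15} proved that
\[
H^{***}\cA[h_1^{-1}]=\F_2[h_1^{\pm1}]\otimes V,\qquad V=\F_2[v_1^4,v_2,v_3,\ldots],
\]
where $v_n$ has stem, filtration, and weight $(2^{n+1}-2,1,2^n-1)$.

Let $n\geq3$ and $k=2^{n-3}-1$. Isaksen, Kong, Li, Ruan, and Zhu \cite{IKLRZa} showed that there is a unique non-zero element $x_n$ of degree $k(20,4,12)+(17,4,10)$, and that it localizes to $h_1^{2^{n-1}-1}v_n$. Their main theorem says that $x_n$ restricts to $e_0g^k$ in $H^{***}\cA(2)$, which settles a conjecture of Thai \cite{Tha21}. They left two problems open: to identify $x_n$ in the classical Adams $E_2$-page, and to describe the quotient of $H^{***}\cA$ by its $h_1$-power torsion. We solve the first problem completely, and the second up to a controlled power of $h_1$.

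\subsection*{Identification of \texorpdfstring{$e_0g^k$}{e0gk}}

Restriction to $\cA(2)$ determines the $\tau$-localization of $x_n$ only up to an error term, which is guessed to vanish in \cite[Remark 2.13]{IKLRZa}. Theorem \ref{thm:tau} proves the relation
\[
\tau\cdot x_n=e_0\cdot\tau g^k
\]
in $H^{***}\cA$ itself. Thus $x_n$ does $\tau$-localize to the classical product $e_0g^k$.

\subsection*{\texorpdfstring{$h_1$}{h1}-localization}

For a non-zero homogeneous element $p$ of $V$, let $\nu(p)$ be the smallest integer such that $h_1^{\nu(p)}p$ comes from $H^{***}\cA$. The function $\nu$ determines the quotient of $H^{***}\cA$ by its $h_1$-power torsion.

Substituting $v_1=1$ and $v_{n+1}=\zeta_n$ turns $p$ into an element $\hat p$ of the classical dual Steenrod algebra $\cA^{\cl}_*=\F_2[\zeta_1,\zeta_2,\ldots]$. Let $t$ be the internal degree of $\hat p$, let $\chi$ be the conjugation, and define
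\[
\delta(p)=\text{the total degree of $\chi(\hat p)$ as a polynomial in the $\zeta_n$}.
\]
We prove the following estimates.
\begin{enumerate}
\item $\nu(p)\geq\delta(p)$ for all $p$ (Proposition \ref{prop:reduction}).
\item $\nu(p)\leq\delta(p)+4$ if $p$ is a product of minors of the infinite matrix $(v_{m-i+1}^{2^i})_{i,m\geq0}$, where $v_n=0$ for $n\leq0$ (Theorem \ref{thm:minors}). This covers every $p$ of Chow degree at most $3$.
\item $\nu(p)\leq\delta(p)+\kappa_n$ for all $p$ in $\F_2[v_1^4,v_2,\ldots,v_n]$, where $\kappa_n$ depends only on $n$ (Theorem \ref{thm:window}).
\item $\nu(p)\leq\delta(p)+O(\sqrt{t\log t})$ for all $p$ with $t\geq2$, with an absolute implied constant (Theorem \ref{thm:uniform}).
\end{enumerate}

A monomial has $\delta=t$, so preimages assembled from $Ph_1$, $c_0$, and the $x_n$ as in \cite{IKLRZa} require an exponent of at least $t$. Cancellation in $\chi(\hat p)$ can make $\delta(p)$ far smaller. For example, $\zeta_2^3+\zeta_1^2\zeta_3$ is self-conjugate, so $v_3^3+v_2^2v_4$ has $t=9$ but $\delta=3$. This polynomial is the localization of $Mh_1$ up to powers of $h_1$, and its unexpectedly early appearance was previously known only by computation \cite{GI15} \cite{IKLRZa}.

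We do not determine $\nu$ exactly, and we do not know whether $\nu-\delta$ is bounded on all of $V$.

\subsection*{\texorpdfstring{$w_n$}{wn}-periodicity}

For $m\geq2$ and $n\geq1$, put
\[
d_{m,n}=\det\left(v_{m+1+l-i}^{2^i}\right)_{0\leq i,l<n}.
\]
Here $t=(2^m-1)(2^n-1)$, but Corollary \ref{cor:families} shows that
\[
2^m-1\leq\nu(d_{m,n})\leq2^m+3.
\]
For fixed $n$, the degrees of the resulting elements of $H^{***}\cA$ grow geometrically in the direction of Gheorghe's periodicity operator $w_n$ \cite{Ghe17}. The case $n=1$ corresponds to the family of \cite{IKLRZa}, and the case $n=2$ begins with $Mh_1$.

\subsection*{Algebraic \texorpdfstring{$\C$}{C}-motivic Hurewicz image}

The algebraic $\mmf$-Hurewicz image is the image of $H^{***}\cA$ in $H^{***}\cA(2)$. Theorem \ref{thm:mmf} adds a second parameter to the family $e_0g^k$: modulo $h_1$-power torsion, $h_1^4\Delta^le_0g^k$ lies in this image if and only if $k+l+1$ is a power of $2$. The case $l=1$ gives partial information about another family considered by Thai \cite{Tha21}.

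\subsection*{Related methods}

We restrict to an exterior quotient and study invariants, in the spirit of Palmieri \cite{Pal99}. Our cocycles come from a variant of Singer's algebraic transfer \cite{Sin89}. The function $\delta$ is dual to the excess of conjugate Steenrod operations; see \cite{Sil95} for related work. Section \ref{sctn:general} uses the codimension two argument of Grosshans \cite{Gro97} and a complex of symmetric powers from functor cohomology \cite{FLS94} \cite{FS97}.

\subsection*{Notation}

Motivic degrees are written $(s,f,w)$, and the Chow degree is $s+f-2w$. Classical degrees are written $(s,f)$. We write $\one$ for the unit of the derived category of comodules over the dual $\cA_*$ of $\cA$. If $z$ has degree $(s,f,w)$, then its cone $Cz$ has a top cell in degree $(s+1,f-1,w)$. We use low-dimensional computations as recorded in \cite{Isa19}.

\section{Reduction to invariant theory}

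Let $\cB=\F_2[\xi_1,\xi_2,\ldots]$ be the Chow degree zero part of $\cA_*$. It is a regraded copy of $\cA_*^{\cl}$, and $h_1$ corresponds to the classical $h_0$. Put $\cB'=\F_2[\xi_1^2,\xi_2^2,\ldots]$ and $E=\cB/(\xi_1^2,\xi_2^2,\ldots)$.

The exterior quotient of $\cA_*/\tau$ on the $\tau_n$ has cohomology $Q=\F_2[q_0,q_1,\ldots]$, with coaction $q_n\mapsto\sum_i\xi_{n-i}^{2^i}\otimes q_i$. Its Chow degree $c$ part $Q^c$ is concentrated in cohomological degree $c$. This gives the standard identification $H^{***}(C\tau)=H^*(\cB;Q)$, with $h_0=q_0$. It also gives
\[
H^{***}(C\tau\otimes Ch_0)=H^*(\cB;R),\qquad R=Q/q_0.
\]
Let $\rho:H^{***}\cA\to H^*(\cB;R)$ be the reduction map, which is a ring homomorphism.

\begin{lemma}
\label{lem:sigma}
There is an $H^{***}\cA$-linear map $\sigma:H^*(\cB;R)\to H^{***}\cA$ such that $\sigma\rho$ is multiplication by $h_1^4$.
\end{lemma}

\begin{proof}
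Since $\tau h_1^4=0$, the element $h_1^4$ extends to a map $C\tau\to\one$. The product of this map with $h_0$ vanishes on the bottom cell, so it factors through the top cell via an element of $H^{5,4,3}\cA$. This group is zero. Hence $h_1^4$ extends over $C\tau\otimes Ch_0$.
\end{proof}

Write $S=H^*(E)=\F_2[a_1,a_2,\ldots]$, where $a_n=[\xi_n]$. Let $S^j$ and $R^c$ denote the parts of polynomial degree $j$ and $c$. Both $S$ and $R$ are $\cB'$-comodules. In terms of the series
\[
a(x)=\sum_{n\geq1}a_nx^{2^{n-1}},\qquad
q(x)=\sum_{n\geq1}q_nx^{2^{n-1}},\qquad
\gamma(x)=\sum_{m\geq0}\xi_m^2x^{2^m},
\]
the coactions are $a\mapsto a\circ\gamma$ and $q\mapsto q\circ\gamma$.

For any $\cB'$-comodule $M$, the restriction $\res:H^j(\cB;M)\to H^j(E;M)=S^j\otimes M$ takes values in the invariants. We say that an invariant \emph{lifts} if it lies in the image. Let $\Inv$ be the ring of invariants in $S\otimes R$. The elements of $\Inv$ that lift form a subring, which contains $a_1=\res(h_1)$. Let $\Inv_n$ consist of the invariants involving only $a_1,\ldots,a_n,q_1,\ldots,q_n$.

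Put $b(x)=a(x)/a_1$, and define elements $v_n$ of $(S\otimes R)[a_1^{-1}]$ by
\[
q=v\circ b,\qquad v(x)=\sum_{n\geq1}v_nx^{2^{n-1}}.
\]
The next lemma justifies the notation.

\begin{lemma}
\label{lem:local}
\mbox{}
\begin{enumerate}
\item $\Inv_n[a_1^{-1}]=\F_2[a_1^{\pm1}][v_1,\ldots,v_n]$.
\item After inverting $h_1$, the map $\res:H^*(\cB;R)\to\Inv$ is an isomorphism, and $\res\circ\rho$ takes $v_1^4,v_2,v_3,\ldots$ to the elements with the same names.
\item For non-zero homogeneous $p$ in $V$, the smallest $m$ such that $a_1^mp$ belongs to $S\otimes R$ is $\delta(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $v_i$ are invariant. After inverting $a_1$, we may replace the generators $q_1,\ldots,q_n$ by $v_1,\ldots,v_n$. The elements $b_i=a_{i+1}/a_1$ generate a copy of the comodule $\cB'$, whose only invariants are the constants.

(2) By Adams's vanishing theorem \cite{Ada66}, the cohomology of $\cB$ with coefficients in a bounded below comodule of finite type agrees with the cohomology of $\cB/(\xi_1^2,\xi_2,\xi_3,\ldots)$ after inverting $h_1$; see also \cite{AM17}. Applying this to each $R^c$, we find that the composite
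\[
H^*(\cB;R)[h_1^{-1}]\to\Inv[a_1^{-1}]\to R[a_1^{\pm1}]
\]
is an isomorphism. The second map sets $a_2=a_3=\cdots=0$. It takes $v_n$ to $q_n$, so it is an isomorphism by (1). Next, $\rho[h_1^{-1}]$ is injective by Lemma \ref{lem:sigma}. Each of $v_1^4,v_2,v_3,\ldots$ is the only non-zero element of its degree in $\Inv[a_1^{-1}]$, so these elements correspond as claimed.

(3) The smallest $m$ is the total degree of $p(v)$ in the $b_i$. By homogeneity we may set $q_1=1$. Then $v$ is the compositional inverse of $b\circ q^{-1}$, so $p(v)$ is the value of $\chi(\hat p)$ on the coefficients of $b\circ q^{-1}$. These coefficients are affine functions of the $b_i$, and they equal the $b_i$ when $q(x)=x$. Hence the total degree is $\delta(p)$.
\end{proof}

\begin{prop}
\label{prop:reduction}
Let $p$ be a non-zero homogeneous element of $V$. Then $\nu(p)\geq\delta(p)$. If $a_1^mp$ lifts, then $\nu(p)\leq m+4$.
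\end{prop}

\begin{proof}
If an element of $H^{***}\cA$ localizes to $h_1^mp$, then its image $a_1^mp$ under $\res\circ\rho$ belongs to $S\otimes R$. Hence $m\geq\delta(p)$.

Now suppose that $\res(z)=a_1^mp$. By Lemma \ref{lem:local}, $z=\rho(h_1^mp)$ after inverting $h_1$. Therefore $\sigma(z)$ localizes to $h_1^{m+4}p$.
\end{proof}

\section{Determinantal families}

Let $I$ and $J$ be subsets of $\{0,\ldots,N-1\}$ with $|I|+|J|=N$. Form the $N\times N$ matrix whose rows list the coefficients of $x,x^2,x^4,\ldots,x^{2^{N-1}}$ in the series $a(x)^{2^i}$ for $i$ in $I$, and in $q(x)^{2^i}$ for $i$ in $J$. We call $i$ the index of such a row, and we number the columns from $0$. Let $D_{I,J}$ be the determinant, and put
\[
j=\sum_{i\in I}2^i,\qquad c=\sum_{i\in J}2^i.
\]

\begin{lemma}
\label{lem:lift}
The element $D_{I,J}$ of $S^j\otimes R^c$ is invariant, and it lifts.
\end{lemma}

\begin{proof}
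Give the algebra $T=\F_2[x]/x^{2^N}$ the coaction $x\mapsto\gamma^{-1}(x)=\sum_m\bar\xi_m^2\otimes x^{2^m}$, where the bar denotes conjugation. Then $q(x)$ belongs to $H^0(\cB;R\otimes T)$. The formula $\Delta\bar\xi_m=\sum_i\bar\xi_i\otimes\bar\xi_{m-i}^{2^i}$ shows that
\[
\alpha=\sum_{m\geq1}[\bar\xi_m]\,x^{2^{m-1}}
\]
is a cobar cocycle. Its class in $H^1(\cB;T)$ restricts to $a(x)$.

Let $\phi:T\to\F_2$ extract the coefficient of $x^{2^N-1}$. If $m<2^N-1$, then $m$ is a sum of fewer than $N$ powers of $2$. So is every exponent that occurs in $\gamma^{-1}(x)^m$, while $2^N-1$ is not. Hence $\phi$ is a comodule map.

The class $\phi_*(\alpha^jq(x)^c)$ in $H^j(\cB;R^c)$ restricts to the coefficient of $x^{2^N-1}$ in
\[
\prod_{i\in I}a(x)^{2^i}\prod_{i\in J}q(x)^{2^i}.
\]
If $N$ powers of $2$ add up to $2^N-1$, then they are $1,2,\ldots,2^{N-1}$ in some order. The coefficient is therefore the permanent of our matrix, which equals its determinant.
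\end{proof}

By Lemma \ref{lem:local}(1), we can express an invariant in terms of the $v_n$ by setting $a(x)=a_1x$ and $q=v$. This gives
\[
D_{I,J}=a_1^j\,d_{I,J},
\]
where $d_{I,J}$ is the minor of $(v_{m-i+1}^{2^i})$ on the rows $i$ in $J$ and the columns $m$ in $\{0,\ldots,N-1\}\setminus I$. Every minor of that matrix arises in this way.

\begin{lemma}
\label{lem:factor}
Let $r(m)$ be the number of rows of $D_{I,J}$ with index less than $m$. If $N\geq2$ and $r(m)>m$ for $0<m<N$, then $D_{I,J}$ is not divisible by $a_1$. In general, a non-zero $D_{I,J}$ is the product of a power of $a_1$ and of determinants $D_{I',J'}$ that are not divisible by $a_1$.
\end{lemma}

\begin{proof}
For the first claim, note that all indices are less than $N-1$. Setting $a(x)=x^2$ turns $D_{I,J}$ into the minor of $(q_{m-i+1}^{2^i})$ on the rows $J$ and the columns not in $I+1$. For $0<m<N$, the number of these columns before column $m$ is
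\[
m-|I\cap[0,m-1)|\leq m+1-|I\cap[0,m)|\leq|J\cap[0,m)|.
\]
Hence the diagonal term is non-zero. It cannot cancel, because the binary digits of the exponents in a term determine which entry each row contributes.

For the second claim, only rows of index less than $m$ meet the first $m$ columns, so $r(m)\geq m$. If $r(m)=m$ for some $0<m<N$, then the matrix is block triangular, and $D_{I,J}=D'(D'')^{2^m}$ for smaller determinants $D'$ and $D''$ of the same kind. Induction finishes the proof, since the determinants with $N=1$ are $a_1$ and $q_1$.
\end{proof}

\begin{thm}
\label{thm:minors}
If a non-zero element $p$ of $V$ is a product of minors of $(v_{m-i+1}^{2^i})$, then $\delta(p)\leq\nu(p)\leq\delta(p)+4$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:factor}, some $a_1^mp$ is a product of determinants $D_{I,J}$ that are not divisible by $a_1$. Since $a_1$ is prime in $S\otimes R$, we have $m=\delta(p)$. The product lifts by Lemma \ref{lem:lift}, so Proposition \ref{prop:reduction} applies.
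\end{proof}

\begin{remark}
The theorem applies to all monomials. In Chow degree at most $3$, the only other non-zero homogeneous elements of $V$ are the minors $v_{m+1}v_n^2+v_m^2v_{n+1}$ for $2\leq m<n$, as one sees from the binary expansion of the degree.
\end{remark}

\begin{cor}
\label{cor:families}
For $m\geq2$ and $n\geq1$, we have $\delta(d_{m,n})=2^m-1$. Consequently, $H^{***}\cA$ contains an element of degree
\[
(2^m-1)(2^{n+2}-3,1,2^{n+1}-1)+(2^n-1)(2,1,1)+(4,4,4)
\]
that localizes to $h_1^{2^m+3}d_{m,n}$, and no element that localizes to $h_1^{2^m-2}d_{m,n}$.
\end{cor}

\begin{proof}
We have $d_{m,n}=d_{I,J}$ for $I=\{0,\ldots,m-1\}$ and $J=\{0,\ldots,n-1\}$. It belongs to $V$ because $v_1$ occurs only in rows $i\geq m\geq2$. The first part of Lemma \ref{lem:factor} applies, so $\delta(d_{m,n})=j=2^m-1$. The degree can be read off from the diagonal term $v_{m+1}^{2^n-1}$.
\end{proof}

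Recall that $H^{***}\cA(2)[h_1^{-1}]=\F_2[h_1^{\pm1}][v_1^4,v_2,u]$, and that restriction takes $v_n$ to $(h_1^{-3}u)^{2^{n-2}-1}v_2$ for $n\geq2$; see \cite{GI15} and \cite[Remark 2.9]{IKLRZa}. In this ring,
\[
P=v_1^4,\qquad d_0=h_1^2v_2^2,\qquad e_0=uv_2,\qquad g=h_1^{-2}u^2.
\]
Write $\Delta$ for $h_1^{-1}\cdot\Delta h_1$. The relation $d_0^2=Pg+h_1^3\cdot\Delta h_1$ \cite{Isa09} gives $\Delta=h_1^{-4}(d_0^2+Pg)$.

\begin{thm}
\label{thm:mmf}
If $k+l+1$ is a power of $2$, then $h_1^4\Delta^le_0g^k$ lies in the image of $H^{***}\cA\to H^{***}\cA(2)[h_1^{-1}]$. Otherwise no $h_1$-power multiple of $\Delta^le_0g^k$ does.
\end{thm}

\begin{proof}
Adjoin $v_1$ and a square root $\beta$ of $h_1^{-3}u$. The formula for the restriction of $v_n$ says that restriction is the specialization
\[
a(x)=h_1(x+\beta x^2),\qquad q(x)=v_1x+(v_2+\beta v_1)x^2.
\]
It takes $(a_1q_2+a_2q_1)a_2^2$ to $e_0$, takes $a_2^4$ to $g$, and takes $q_2^4$ to $\Delta$.

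Suppose that $k+l=2^e-1$. Choose $I$ and $J$ with $j=3+4k$ and $c=1+4l$, so $N=e+3$. There are two rows of index $0$, and one row of each index $1,\ldots,N-2$. The minor $d_{I,J}$ belongs to $V$ because $v_1$ occurs only in rows $i\geq2$. After specialization, a row of index $i$ is supported in columns $i$ and $i+1$. Expanding repeatedly along the last column gives
\[
D_{I,J}\mapsto(a_1q_2+a_2q_1)\,a_2^{2+4k}q_2^{4l}=\Delta^le_0g^k.
\]
The first claim now follows from Lemma \ref{lem:lift} and Proposition \ref{prop:reduction}.

For the converse we argue as in \cite{Tha21}. The image of $H^{***}\cA[h_1^{-1}]$ is spanned by monomials. In those that are linear in $v_2$, the exponent of $u$ is one less than a power of $2$. Up to a power of $h_1$, the expansion of $\Delta^le_0g^k$ contains the monomial $v_1^{4l}v_2u^{2(k+l+1)-1}$.
\end{proof}

\section{Arbitrary polynomials}
\label{sctn:general}

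We first show that the determinants almost generate $\Inv_n$.

\begin{prop}
\label{prop:finite}
Let $n\geq2$, and let $B$ be the subalgebra of $\Inv_n$ generated by $a_1$, $q_1$, and the $n\times n$ determinants $D_{I,J}$. Then some power of $a_1$ multiplies $\Inv_n$ into $B$.
\end{prop}

\begin{proof}
Each of $v_1,\ldots,v_n$ is a minor $d_{I,\{0\}}$ with $N=n$. So $B[a_1^{-1}]=\Inv_n[a_1^{-1}]$ by Lemma \ref{lem:local}, and $B$ has dimension $n+1$. By the symmetry between $a$ and $q$, we also have $B[q_1^{-1}]=\Inv_n[q_1^{-1}]$.

We claim that $B/(a_1,q_1)$ has dimension at most $n-1$. Granting this, the finite normalization $\widetilde B$ of $B$ satisfies
\[
\widetilde B=\widetilde B[a_1^{-1}]\cap\widetilde B[q_1^{-1}]\supseteq\Inv_n.
\]
Hence $\Inv_n$ is a finite $B$-module. Its quotient by $B$ is $a_1$-power torsion, and the proposition follows.

To prove the claim, extend scalars to $\overline{\F}_2$. Let $\Lambda$ be the ring of additive polynomials under composition, modulo terms of degree at least $2^n$. It is a local ring of dimension $n$ as a vector space, and its maximal ideal is $F\Lambda$, where $F=x^2$. If $a_1$ or $q_1$ is non-zero, then the map
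\[
\Lambda^2\to\Lambda,\qquad(f,f')\mapsto f\circ a+f'\circ q,
\]
is onto. Its kernel is a left submodule of dimension $n$ whose Pl\"ucker coordinates are the $D_{I,J}$. Let $Z$ be the closure of the set of these kernels in the Grassmannian. Every point of $Z$ is a submodule. The homogeneous coordinate ring of $Z$ is generated by the $D_{I,J}$. It contains $a_1^{2^n-1}$ and $q_1^{2^n-1}$, so $B$ is finite over it.

Suppose that both of these coordinates vanish at a point $L$ of $Z$. Then neither basis vector of $\Lambda^2$ generates $\Lambda^2/L$. By Nakayama's lemma, $L$ is contained in $F\Lambda^2$, where it has codimension $n-2$. Thus $L$ is reached from $F\Lambda^2$ in $n-2$ steps, each of which passes from a submodule $L'$ to a hyperplane containing $FL'$. We have $\dim L'/FL'=\dim\ker(F|_{L'})\leq2$, so each step depends on at most one parameter. These points $L$ therefore form a variety of dimension at most $n-2$, and the affine cone over it has dimension at most $n-1$.
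\end{proof}

\begin{thm}
\label{thm:window}
For each $n\geq2$, there is a constant $\kappa_n$ such that
\[
\delta(p)\leq\nu(p)\leq\delta(p)+\kappa_n
\]
for all non-zero homogeneous $p$ in $\F_2[v_1^4,v_2,\ldots,v_n]$. In particular, $\nu(p^m)/m$ converges to $\delta(p)$.
\end{thm}

\begin{proof}
The element $a_1^{\delta(p)}p$ belongs to $\Inv_n$, and every element of $B$ lifts by Lemma \ref{lem:lift}. Apply Propositions \ref{prop:finite} and \ref{prop:reduction}. For the last statement, note that $\delta(p^m)=m\delta(p)$.
\end{proof}

We now give a bound that is uniform in the number of variables. For the rest of this section, regrade so that $|\xi_n^2|=2^n-1$ and $|a_n|=|q_n|=2^{n-1}-1$. Then $\cB'\cong\cA_*^{\cl}$, and $a_1^mp$ has degree $t$. We identify $S^r$ with the subcomodule of $\cB'$ spanned by monomials with at most $r$ factors $\xi_n^2$, by means of $a_1\mapsto1$ and $a_{n+1}\mapsto\xi_n^2$.

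\begin{lemma}
\label{lem:koszul}
Let $M$ be a $\cB'$-comodule, let $y$ in $S^j\otimes M$ be an invariant of degree $t$, and let $r\geq0$. Suppose that
\[
H^{2m+1}(\cB';S^{j-2m}\otimes M\otimes S^r)
\]
vanishes in internal degree $t+m$ whenever $r<m\leq j/2$. Then the invariant $y\otimes a_1^r$ in $S^j\otimes(M\otimes S^r)$ lifts.
\end{lemma}

\begin{proof}
Let $\Omega^*(M)$ be the normalized cobar complex of $\cB$ with coefficients in $M$. Let $\Omega_{\leq i}$ be the subcomplex spanned by terms with at most $i$ odd exponents in total among the monomials inside the bars. The associated graded Hopf algebra of $\cB$ is a regraded copy of $\cA_*/\tau$, so
\begin{equation}
\label{eq:graded}
H^s(\Omega_{\leq i}(M)/\Omega_{\leq i-1}(M))=H^{s-i}(\cB';S^i\otimes M).
\end{equation}
A cochain of $\Omega^j_{\leq j-1}$ restricts to zero over $E$, since one of its entries is a square.

Consider the complex of comodules $\cB\otimes S$ with differential $\sum_na_n\,\partial/\partial\xi_n$. This differential preserves total polynomial degree in the $\xi_n$ and $a_n$, and the complex is a resolution of $\cB'$. Define the \emph{size} of a term of $\Omega^*(M\otimes\cB\otimes S)$ to be the number of odd exponents inside the bars, plus the polynomial degree of its coefficient in $\cB\otimes S$. The differentials do not increase size, and the inclusion of $\Omega^*(M\otimes\cB')$ into the total complex is a filtered quasi-isomorphism.

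We may regard $y$ as an element of $M\otimes1\otimes S^j$. It is then a cocycle in the total complex, of cohomological degree $j$ and size $j$. So it is cohomologous to a cocycle $z$ in $\Omega^j(M\otimes\cB')$ of size at most $j$. By the bound on size, only terms of $z$ with constant coefficient in $\cB'$ survive restriction to $E$. Mapping $\cB\otimes S$ to the minimal injective resolution $E\otimes S$ of $\F_2$ shows that $z$ restricts to $y\otimes1$.

Let $z_r$ be the part of $z$ whose coefficients lie in $S^r\subset\cB'$. The remaining terms belong to $\Omega_{\leq j-2r-2}$. Therefore $dz_r=d(z-z_r)$ is a cocycle in $\Omega^{j+1}_{\leq j-2r-2}(M\otimes S^r)$. When $\xi_n$ is given degree $2^n-1$, this cocycle has internal degree $2t+j$. So the groups \eqref{eq:graded} that can detect it have $i=j-2m$ with $m>r$, and have degree $t+m$ in our present grading. They vanish by hypothesis. We can thus correct $z_r$ to a cocycle by adding a cochain of $\Omega^j_{\leq j-2r-2}$. The result restricts to $y\otimes a_1^r$.
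\end{proof}

\begin{lemma}
\label{lem:cost}
Let $M$ be a $\cB'$-comodule, and let $y$ in $S^j\otimes M$ be a homogeneous invariant.
\begin{enumerate}
\item The invariant $a_1^jy$ lifts.
\item If $y\otimes a_1^r$ lifts to $H^j(\cB;M\otimes S^r)$, then $a_1^{2r}y$ lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) holds for $j=r$ and all $M$. We deduce (2) for this $r$. A lift of $y\otimes a_1^r$ is defined over $M\otimes L$ for some finite subcomodule $L$ of $S^r$. The inclusion of $L$ is an invariant $\iota$ in $S^r\otimes L^\vee$, so $a_1^r\iota$ lifts. Multiply the two lifts and apply the evaluation $L\otimes L^\vee\to\F_2$. The result is a lift of $a_1^{2r}y$.

Now prove (1) by induction on $j$, the case $j=0$ being clear. For $r=\lfloor j/2\rfloor$, the hypothesis of Lemma \ref{lem:koszul} is vacuous. Since $r<j$, part (2) is available, and $a_1^{2r}y$ lifts.
\end{proof}

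\begin{thm}
\label{thm:uniform}
Let $p$ be a non-zero homogeneous element of $V$, and let $t$ be the degree of $\hat p$. For every $n\geq0$,
\[
0\leq\nu(p)-\delta(p)\leq4+\min\left\{\delta(p),\ \frac{t}{2^n}+(n+1)2^{n+3}\right\}.
\]
In particular, $\nu(p)=\delta(p)+O(\sqrt{t\log t})$ for $t\geq2$.
\end{thm}

\begin{proof}
Put $y=a_1^{\delta(p)}p$, which lies in $S^{\delta(p)}\otimes R^c$ for some $c$. The first bound follows from Lemma \ref{lem:cost}(1) and Proposition \ref{prop:reduction}.

Mitchell \cite{Mit85} proved that the action of $\cA^{\cl}(n)$ on itself extends to an action of $\cA^{\cl}$. Let $X$ be the dual $\cB'$-comodule, with bottom class $x_0$ in degree $0$. Its top degree is
\[
e=\sum_{i=1}^{n+1}(2^i-1)(2^{n+2-i}-1)\leq(n+1)2^{n+2}.
\]
For any comodule $L$ of finite type in non-negative degrees, $H^s(\cB';X\otimes L)$ vanishes in internal degrees less than $2^{n+1}s$. Indeed, the dual $Y$ of $X\otimes L$ is free over $\cA^{\cl}(n)$. Hence $\cA^{\cl}\otimes_{\cA^{\cl}(n)}Y$ is free over $\cA^{\cl}$. The kernel of its map onto $Y$ is again free over $\cA^{\cl}(n)$, and it begins at least $2^{n+1}$ degrees higher than $Y$. Iterating gives the vanishing.

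Let $r=\lfloor t/2^{n+1}\rfloor$. If $m>r$, then $t+m<2^{n+1}(2m+1)$. So Lemma \ref{lem:koszul}, with $M=R^c\otimes X$, shows that $y\otimes x_0\otimes a_1^r$ lifts. Projection onto $x_0$ is adjoint to a comodule map $X\to\cB'$. For degree reasons it lands in $S^e$, and it takes $x_0$ to $a_1^e$. Composing with $S^e\otimes S^r\to S^{e+r}$ shows that $y\otimes a_1^{e+r}$ lifts. By Lemma \ref{lem:cost}(2), $a_1^{2(e+r)}y$ lifts, and Proposition \ref{prop:reduction} gives the second bound. For the last statement, take $2^n$ comparable to $\sqrt{t/\log t}$.
\end{proof}

\begin{remark}
Some error term is necessary. The computations recorded in \cite{GI15} and \cite{IKLRZa} give $\nu=\delta$ for $v_n$ with $n\geq3$, but $\nu=\delta+1$ for $v_1^4$, $v_2$, and $d_{2,2}$. If every element of $\Inv$ lifts, then $\nu\leq\delta+4$ on all of $V$. We have not been able to prove or disprove this lifting statement.
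\end{remark}

\section{The \texorpdfstring{$\tau$}{tau}-localization of \texorpdfstring{$e_0g^k$}{e0gk}}

We use two results about the classical Adams $E_2$-page. It vanishes in positive stems when $s-2f<-3$ \cite{Ada66}. Also, the operator $\langle h_4,h_0^8,-\rangle$ is an isomorphism from degree $(s,f)$ to degree $(s+16,f+8)$ when $s>0$, $s-2f<10$, and $5f>s+12$. This is Adams's periodicity theorem with May's range; see \cite{Ada66} and \cite{Li19}.

\begin{lemma}
\label{lem:chart}
Let $k$ be odd and positive. The classical Adams $E_2$-page vanishes in degrees
\[
(8k+6,4k+3),\quad(8k+5,4k),\quad(8k+4,4k+3),\quad(8k+3,4k).
\]
It has dimension one in degree $(8k-1,4k)$, and every element of degree $(8k+7,4k+3)$ is divisible by $h_0$.
\end{lemma}

\begin{proof}
For $k=1$ and $k=3$, inspect the chart through the $31$-stem. For $k\geq3$, these degrees and $(8k+7,4k+2)$ lie in the range of periodicity, and the operator commutes with multiplication by $h_0$.
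\end{proof}

Let $i:\one\to Ch_1^4$ be the bottom cell. Since $\tau h_1^4=0$, we can choose a map $\tilde\tau:Ch_1^4\to\one$ with $\tilde\tau i=\tau$.

Let $K_e$ be the classical cone of $h_0^e$, and write $\pi_{s,f}K_e$ for its cohomology. This group is an extension of the kernel of $h_0^e$ in degree $(s-1,f-e+1)$ by the cokernel of $h_0^e$ in degree $(s,f)$. Regarded as a complex of $\cB$-comodules, $K_e$ extends to the motivic cone $Ch_1^e$. The parts of $H^{***}(Ch_1^e)$ in Chow degrees zero and one are $\pi_{**}K_e$ and $H^*(\cB;Q^1\otimes K_e)$.

\begin{lemma}
\label{lem:image}
For odd positive $k$, the image of $H^{20k+17,4k+4,12k+10}(Ch_1^4)$ under $\tilde\tau$ has at most two elements.
\end{lemma}

\begin{proof}
Filter $Q^1$ by its basis elements $q_m$, as in the Burklund--Xu spectral sequence \cite{BX23} \cite{IKLRZb}. The group in question then has a filtration whose $m$th layer is a subquotient of
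\[
q_m\cdot\pi_{8k+8-2^m,\,4k+3}K_4.
\]
For $m=1$ and $m=2$, this vanishes by Lemma \ref{lem:chart}. For $m=3$, it has dimension at most one by Lemma \ref{lem:chart} and the vanishing line. For $m\geq4$, it vanishes by the vanishing line and because $h_0^{4k+3}$ is divisible by $h_0^4$. Thus the multiples of $q_0=h_0$ form a subgroup of index at most two. It remains to show that $\tilde\tau$ kills them.

There is a cofiber sequence $K_3\to K_4\to K_1$, and $\pi_{8k+7,4k+3}K_1=0$ by Lemma \ref{lem:chart}. So every element of $\pi_{8k+7,4k+3}K_4$ comes from $K_3$. The corresponding motivic map $\lambda:Ch_1^3\to Ch_1^4$ is $h_1$ on the bottom cell. Hence $h_0\tilde\tau\lambda$ restricts to $\tau h_0h_1=0$ on the bottom cell. It factors through the top cell via an element of $H^{5,4,3}\cA$, so it is zero.
\end{proof}

\begin{lemma}
\label{lem:selfmap}
There is a self-map $w$ of $Ch_1^4$, of degree $(20,4,12)$, such that $\tilde\tau w^ki$ has $\tau$-localization $g^k$ for all $k$.
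\end{lemma}

\begin{proof}
Since $h_0^4h_3=0$ classically, there is an element $w_0$ of $\pi_{8,4}K_4$ that projects to $h_3$ on the top cell. Since $\pi_{8,8}K_4=0$, it extends to a self-map of $K_4$. Let $w$ be the corresponding self-map of $Ch_1^4$; compare the $w_1^4$ self-map of Andrews \cite{And18}.

Over $\cA^{\cl}(1)$, the element $w_0$ comes from the bottom cell. It equals the periodicity class there, because $Ph_1=\langle h_3,h_0^4,h_1\rangle$ restricts non-trivially. Hence $wi$ restricts to $g\cdot i$ over $\cA(2)$, and $\tilde\tau wi$ restricts to $\tau g$. So $\tilde\tau wi$ has a non-zero $\tau$-localization, which must be the only non-zero classical element $g$ of degree $(20,4)$.

Now set $\tau=1$. The difference between $\tilde\tau w$ and $g\tilde\tau$ vanishes on the bottom cell, so it is given by a classical element of degree $(25,7)$. There are no non-zero elements in that degree. Therefore $\tilde\tau w=g\tilde\tau$, and $\tilde\tau w^ki=g^k$.
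\end{proof}

Write $\tau g^k$ for the element $\tilde\tau w^ki$ of $H^{***}\cA$.

\begin{thm}
\label{thm:tau}
Let $n\geq3$ and $k=2^{n-3}-1$. Then $\tau\cdot x_n=e_0\cdot\tau g^k$ in $H^{***}\cA$. In particular, the $\tau$-localization of $x_n$ is the classical product $e_0g^k$.
\end{thm}

\begin{proof}
For $n=3$, we have $x_3=e_0$. For $n\geq4$, the number $k$ is odd. The elements
\[
\tau\cdot x_n=\tilde\tau(ix_n),\qquad e_0\cdot\tau g^k=\tilde\tau(w^kie_0)
\]
both belong to the image considered in Lemma \ref{lem:image}. After $\tau$-localization, both restrict to the non-zero element $e_0g^k$ in the cohomology of $\cA^{\cl}(2)$. This follows from \cite[Theorem 2.10]{IKLRZa} for the first element and from Lemma \ref{lem:selfmap} for the second. Both are therefore non-zero, so they are equal.
\end{proof}

\end{document}
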